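\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\half}{{1/2}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\lie}{\mathfrak{l}}
\newcommand{\xa}{\mathsf{a}}
\newcommand{\xb}{\mathsf{b}}
\newcommand{\emp}{\varnothing}
\newcommand{\od}{\mathrm{o}}
\newcommand{\ev}{\mathrm{e}}
\newcommand{\sha}{\mathbin{\sqcup\!\sqcup}}
\newcommand{\br}[2]{\langle #1\,|\,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rev}{rev}

\begin{document}

\title[Multiple $t$-half values and zeta star values]{Cyclic sums of multiple $t$-half values, and \\ zeta star values with a long run of $1,3$}
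\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a cyclic sum formula for multiple $t$-half values. It shows that $t^\half(2,\{\{1\}^n,3\}^m,\{1\}^n,2)$ is an explicit rational multiple of a Riemann zeta value for all $m,n\geq0$; the case $m=0$ is a theorem of Au and Charlton. For arbitrary indices $\mathbf p,\mathbf q$, and $n$ beyond an explicit bound, we also determine when the motivic value $\zeta^\star(\mathbf p,\{1,3\}^n,\mathbf q)$ is a polynomial in Riemann zeta values. The thirteen families listed by Au and Charlton are the only ones, as they suspected.
\end{abstract}

\maketitle

\section{Introduction}

For an index $(s_1,\ldots,s_d)$ of positive integers with $s_d\geq2$, Yamamoto's interpolated multiple zeta value \cite{Ya}, and the corresponding version of Hoffman's multiple $t$ value \cite{Ho}, are
\[
\zeta^r(s_1,\ldots,s_d)\coloneqq\sum_{1\leq n_1\leq\cdots\leq n_d}\frac{r^{\#\{j\,:\,n_j=n_{j+1}\}}}{n_1^{s_1}\cdots n_d^{s_d}}\,,\qquad
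t^r(s_1,\ldots,s_d)\coloneqq\sum_{1\leq n_1\leq\cdots\leq n_d}\frac{r^{\#\{j\,:\,n_j=n_{j+1}\}}}{\prod_j(2n_j-1)^{s_j}}\,.
\]
The weight is $\wt=s_1+\cdots+s_d$. Taking $r=0$ gives the multiple zeta values (MZV's), and $r=1$ gives the multiple zeta star values $\zeta^\star$ (MZSV's). A bar over $s_j$ inserts the sign $(-1)^{n_j}$ in $\zeta^r$, and the sign $(-1)^{n_j-1}$ in $t^r$. We write $\{\mathbf s\}^n$ for $n$ copies of the string $\mathbf s$.

A basic question is which of these numbers reduce to Riemann zeta values. Au and Charlton \cite{AC} obtained two such reductions by creative telescoping. One is \cite[Theorem 5.1]{AC}
\begin{equation}\label{eqn:AC}
t^\half(2,\{1\}^n,2)=\frac{n+3}{2^{n+2}}\,t(n+4)\,,
\end{equation}
which Charlton and Hoffman \cite{CH} had proved for even $n$ and conjectured for odd $n$. Its proof uses a computer-generated certificate, and \cite[Remark 5.4]{AC} asks for a conceptual one. The other is a ${}_6F_5$ identity \cite[Theorem 4.1]{AC} which evaluates $\zeta^\half(\{\overline2\}^n,3)$ and $\zeta^\half(3,\{\overline2\}^n)$. Through Zhao's generalised two-one theorem \cite{Zh}, it gives evaluations of MZSV's containing $\{1,3\}^n$. Together with earlier results, notably Muneta's \cite{Mu}, this led to a list of nine convergent and four regularised families, which \cite[Remark 4.9]{AC} suggests is complete. \medskip

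Our aim is to strengthen both results. We show that \eqref{eqn:AC} is the case $(3,\{1\}^n)$ of a cyclic sum formula valid for every string of odd integers, not all $1$. One consequence is
\[
t^\half(2,\{\{1\}^n,3\}^m,\{1\}^n,2)=\frac{n+3}{2^{(m+1)(n+1)+1}}\,t\bigl((m+1)(n+3)+1\bigr)\,.
\]
A companion formula for alternating values allows entries of either parity. Cyclic sum formulas for $\zeta$, $\zeta^\star$ and $\zeta^r$ are due to Hoffman--Ohno \cite{HO}, Ohno--Wakabayashi \cite{OW} and Yamamoto \cite{Ya}. The values $\zeta^\half(1,\{\{1\}^n,3\}^m,\{1\}^n,2)$, of similar shape, were recently evaluated by Charlton, Hoffman and Sato \cite{CHS} using iterated beta integrals.

We then prove that the list of thirteen families is complete, whatever indices are placed before and after $\{1,3\}^n$. This is a theorem about motivic MZV's. Its negative part carries over to real numbers if the period map is injective, as conjectured; we claim no unconditional irreducibility for real numbers. \medskip

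Section \ref{sec:prelim} contains a telescoping lemma and a formula for the motivic coaction on MZSV's. The cyclic sum formula is Theorem \ref{thm:t} in Section \ref{sec:t}, and the classification is Theorem \ref{thm:star} in Section \ref{sec:star}. In Section \ref{sec:232} we find all $p,q$ for which the motivic lift of $\zeta^\half(\{\overline2\}^p,3,\{\overline2\}^q)$ reduces.

\section{Preliminaries}\label{sec:prelim}

\subsection{Generating functions and telescoping}

Let $f_1,\ldots,f_d$ be real sequences tending to $0$, with subscripts read modulo $d$. For $1\leq m\leq n$ put
\[
K_i(m,n)\coloneqq\sum_{m=n_0\leq n_1\leq\cdots\leq n_d=n}2^{-\#\{j\,:\,n_j=n_{j+1}\}}f_{i+1}(n_1)\cdots f_{i+d-1}(n_{d-1})\,.
\]
All sums over $(m,n)$ below have $1\leq m\leq n$. The proofs in \cite{HO,OW} rest on a series with the kernel $1/(n-m)$. We shall pair it with a second kernel, depending on $m+n$, by means of the following lemma.

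\begin{lemma}\label{lem:tel}
For every $\ell\geq1$,
\[
\sum_{n-m=\ell}\,\sum_{i=1}^d\bigl(f_i(m)-f_i(n)\bigr)K_i(m,n)=\sum_{m+n=\ell+1}\,\sum_{i=1}^d\bigl(f_i(m)+f_i(n)\bigr)K_i(m,n)\,.
\]
\end{lemma}

\begin{proof}
For a power series in non-commuting variables $X_1,\ldots,X_d$, let $\tr$ be the sum of the coefficients of the $d$ cyclic rotations of $X_1\cdots X_d$. Then $\tr(AB)=\tr(BA)$ and $\tr1=0$. Put
\[
f(n)=\sum_if_i(n)X_i\,,\qquad h(n)=\frac1{1-f(n)}\,,\qquad g(n)=\frac{1+f(n)}{1-f(n)}\,,
\]
and $T(m,n)=\tr\bigl(g(m)g(m+1)\cdots g(n)\bigr)$, with $T(m+1,m)=0$.

Let $m<n$ and $U=g(m+1)\cdots g(n-1)$. Expanding $g=1+2f+2f^2+\cdots$ shows that $\tr\bigl(X_ih(m)Uh(n)\bigr)=2^{d-1}K_i(m,n)$. We also have
\[
2h(n)\bigl(f(m)-f(n)\bigr)h(m)=g(m)-g(n)\,,\qquad 2h(n)\bigl(f(m)+f(n)\bigr)h(m)=g(n)g(m)-1\,.
\]
Multiplying by $U$ and applying $\tr$ gives
\begin{align*}
2^d\sum\nolimits_i\bigl(f_i(m)-f_i(n)\bigr)K_i(m,n)&=T(m,n-1)-T(m+1,n)\,,\\
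2^d\sum\nolimits_i\bigl(f_i(m)+f_i(n)\bigr)K_i(m,n)&=T(m,n)-T(m+1,n-1)\,.
\end{align*}
For $m=n$, the second left hand side is $2d\prod_if_i(n)=T(n,n)$. Since $T(m+1,m+\ell)\to0$ as $m\to\infty$, both sides of the lemma telescope to $2^{-d}\,T(1,\ell)$.
\end{proof}

\subsection{Motivic MZV's}

We use the following facts from \cite{Go,Br}. Let $\HH=\bigoplus_N\HH_N$ be the algebra of motivic MZV's, and $\LL$ its positive weight part modulo products and $\zeta^\mm(2)$. We have $\HH_1=0$. For odd $r\geq3$ there is a derivation $D_r\colon\HH\to\LL_r\otimes\HH$, given on motivic iterated integrals of the forms $\mathrm du/(u-a_i)$, $a_i\in\{0,1\}$, by
\begin{equation}\label{eqn:Dr}
\begin{aligned}
D_rI^\mm(a_0;a_1,\ldots,a_N;a_{N+1})=\sum_{p=0}^{N-r}{}&I^\lie(a_p;a_{p+1},\ldots,a_{p+r};a_{p+r+1})\\[-1ex]
&\otimes I^\mm(a_0;a_1,\ldots,a_p,a_{p+r+1},\ldots,a_N;a_{N+1})\,.
\end{aligned}
\end{equation}
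The formula holds for any path between unit tangential base points at $0,1,\infty$, after adjoining $(2\pi\mathrm i)^\mm$, which $D_r$ kills. The classes $I^\lie\in\LL$ do not depend on the path. They are additive under composition of paths and vanish on shuffle products. We have $D_r\zeta^\mm(N)=\delta_{r,N}\,\zeta^\lie(r)\otimes1$, where $\zeta^\lie(r)\neq0$. Brown's kernel theorem \cite[Theorem 3.3]{Br} says that an element of $\HH_N$ killed by all $D_r$ with $r<N$ lies in $\Q\,\zeta^\mm(N)$.

Let $\PP=\Q[\zeta^\mm(2),\zeta^\mm(3),\zeta^\mm(5),\ldots]$, which contains every $\zeta^\mm(N)$. Composing $D_r$ with a linear form on $\LL_r$ that sends $\zeta^\lie(r)$ to $1$ gives a derivation $\partial_r$ of $\HH$. By checking on generators, we see that
\begin{equation}\label{eqn:commute}
\text{the derivations $\partial_r$ preserve $\PP$, and commute on $\PP$.}
\end{equation}

\subsection{The coaction on zeta star values}

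The \emph{code} of a binary word $w_1\cdots w_N$ is the word $e_1\cdots e_{N-1}$ with $e_i=\xa$ if $w_i\neq w_{i+1}$, and $e_i=\xb$ otherwise. To an index $\mathbf k$ of weight $N$ we attach the binary word $0^{k_1-1}1\cdots0^{k_d-1}1$ and its code $e$. This is a bijection onto the words of length $N-1$ in $\xa,\xb$. We write
\[
Z[e]\coloneqq\zeta^{\star,\mm}(\mathbf k)\in\HH_N\,,\qquad z[e]\coloneqq\text{the class of $Z[e]$ in $\LL_N$}\,.
\]
Here $\zeta^{\star,\mm}(\mathbf k)$ is the usual sum of $2^{d-1}$ motivic MZV's, shuffle regularised with $\zeta^\mm(1)=0$ if $k_d=1$. The code is a form of Charlton's block decomposition \cite{Ch}.

Fix an odd $r\geq3$. A \emph{window} of $e$ is a string $W$ of $r+1$ consecutive letters containing an odd number of $\xa$'s. Let $W^\circ$ be $W$ without its first and last letters. Put $c(W)=z[W^\circ]$ if $W$ ends in $\xb$, and $c(W)=-z[W^\circ]$ if it ends in $\xa$. Let $e/W$ be $e$ with $W$ replaced by a single $\xa$. The coaction on MZSV's was studied by Glanois \cite{Gl}; we derive the form we need.

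\begin{lemma}\label{lem:coaction}
If $e$ has length $N-1$ and $r<N$, then
\begin{equation}\label{eqn:coaction}
D_rZ[e]=\delta_{e_r=\xb}\;z[e_1\cdots e_{r-1}]\otimes Z[e_{r+1}\cdots e_{N-1}]+\sum_Wc(W)\otimes Z[e/W]\,.
\end{equation}
Moreover:
\begin{enumerate}
\item[(i)] Reversing a word of length $r-1$ multiplies its class $z$ by $(-1)^{\#\xa}$, and reversing a window negates $c(W)$.
\item[(ii)] The windows lying inside a string $(\xa\xb)^{n-1}\xa$ of $e$ contribute $0$ in total.
\end{enumerate}
\end{lemma}

\begin{proof}
An MZSV is an iterated integral from $0$ to $1$ of $\frac{\mathrm dt}{1-t}$, followed by forms $\frac{\mathrm dt}{t}$ and $\frac{\mathrm dt}{t(1-t)}$. The substitution $u=1/t$ gives (cf.\ \cite[\S1.2]{HS})
\begin{equation}\label{eqn:int}
(-1)^NZ[e]=I^\mm(\infty;1,w_1,\ldots,w_{N-1};w_N)-I^\mm(\infty;0,w_1,\ldots,w_{N-1};w_N)\,.
\end{equation}
For a binary word $y$ of length $r$, put $L(y)=I^\lie(0;y;1)$. Then $I^\lie(a;y;a')=(a'-a)L(y)$ for $a,a'\in\{0,1\}$. Swapping $0$ and $1$ in $y$ negates $L(y)$, and reversing $y$ preserves it, since $r$ is odd.

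The integral of any $r+1$ of our forms round a small loop at $\infty$ is a rational multiple of a power of $(2\pi\mathrm i)^\mm$. Applying \eqref{eqn:Dr} to it gives $I^\lie(\infty;a,y_1,\ldots,y_{r-1};y_r)=-I^\lie(a;y;\infty)$. Subtracting the case $a=0$ from the case $a=1$, we obtain
\[
I^\lie(\infty;1,y_1,\ldots,y_{r-1};y_r)-I^\lie(\infty;0,y_1,\ldots,y_{r-1};y_r)=L(y)\,.
\]
By \eqref{eqn:int}, and the swap symmetry when $y_r=0$, it follows that
\begin{equation}\label{eqn:zL}
z[\text{code of }y]=(1-2y_r)L(y)\,.
\end{equation}

Now apply \eqref{eqn:Dr} to \eqref{eqn:int}. The terms $p=0,1$ add up to
\[
L(w_1\cdots w_r)\otimes\bigl(I^\mm(\infty;w_r,w_{r+1},\ldots,w_{N-1};w_N)-I^\mm(\infty;1-w_{r+1},w_{r+1},\ldots,w_{N-1};w_N)\bigr)\,.
\]
This vanishes unless $w_r=w_{r+1}$, and then \eqref{eqn:int} and \eqref{eqn:zL} turn it into the first term of \eqref{eqn:coaction}. The subsequence starting at $w_p$ contributes only if $w_p\neq w_{p+r+1}$, that is, if $W=e_p\cdots e_{p+r}$ is a window. Its contribution to $D_rZ[e]$ is
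\[
-(w_{p+r+1}-w_p)L(w_{p+1}\cdots w_{p+r})\otimes Z[e/W]=c(W)\otimes Z[e/W]\,.
\]

Part (i) follows from \eqref{eqn:zL} and the reversal symmetry of $L$. For (ii), pair each window $\xa\xb\cdots\xa\xb$ with the window $\xb\xa\cdots\xb\xa$ one step to its right. The two give the same word $e/W$, and have opposite coefficients by (i).
\end{proof}

\section{Results on multiple \texorpdfstring{$t$}{t}-half values}\label{sec:t}

Let $\tilde s$ denote the argument $s$, barred exactly when $s$ is even, and $\hat s$ the argument $s$, barred exactly when $s$ is odd.

\begin{theorem}\label{thm:t}
Let $k_1,\ldots,k_d$ be positive integers, not all $1$, with sum $k$. Read subscripts modulo $d$.
\begin{enumerate}
\item[(i)] If every $k_i$ is odd, then
\[
\sum_{i=1}^d\,\sum_{\substack{a+b=k_i+1\\a,b\geq2\text{ even}}}t^\half(a,k_{i+1},\ldots,k_{i+d-1},b)=\frac{k}{2^{d+1}}\,t(k+1)\,.
\]
\item[(ii)] With no condition on the parities,
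\[
\sum_{i=1}^d\,\sum_{\substack{a+b=k_i+1\\a,b\geq1}}t^\half(\hat a,\tilde k_{i+1},\ldots,\tilde k_{i+d-1},\hat b)=\frac{k}{2^d}\sum_{n\geq1}\frac{(-1)^{(n-1)(k-d)}}{(2n-1)^{k+1}}\,.
\]
\end{enumerate}
\end{theorem}

Take $(k_1,\ldots,k_d)=\{3,\{1\}^n\}^{m+1}$ in (i). The entries $1$ contribute nothing, and the $m+1$ entries $3$ all contribute the same term. This gives the first identity below, and the string $(2c-1,\{1\}^n)$ gives the second.

\begin{corollary}\label{cor:t}
For $m,n\geq0$ and $c\geq2$,
\begin{align*}
t^\half(2,\{\{1\}^n,3\}^m,\{1\}^n,2)&=\frac{n+3}{2^{(m+1)(n+1)+1}}\,t\bigl((m+1)(n+3)+1\bigr)\,,\\
\sum_{a=1}^{c-1}t^\half(2a,\{1\}^n,2c-2a)&=\frac{n+2c-1}{2^{n+2}}\,t(n+2c)\,.
\end{align*}
\end{corollary}

Summing (i) over the $\binom{(k+d)/2-1}{d-1}$ compositions of $k$ into $d$ odd parts gives a sum formula.

\begin{corollary}
Let $k>d\geq1$ and $k\equiv d\pmod2$. The sum of $t^\half(s_0,\ldots,s_d)$ over all indices of weight $k+1$ with $s_0,s_d$ even and the other entries odd equals
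\[
\frac{k}{2^{d+1}d}\binom{(k+d)/2-1}{d-1}\,t(k+1)\,.
\]
\end{corollary}

\begin{remark}
Each of the cases $m=0$ and $c=2$ of Corollary \ref{cor:t} is \eqref{eqn:AC}. The case $n=0$ of the first identity reads $t^\half(2,\{3\}^m,2)=3\cdot2^{-m-2}\,t(3m+4)$. It was observed in \cite[Remark 3.13]{CH} that $t^\half(2a,\{1\}^n,2a)$ appears to have no simple evaluation for $a>1$ and odd $n$. The second identity shows that a simple evaluation does hold after summing over the outer entries.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:t}]
Put $x_n=2n-1$, $\chi_n=(-1)^{n-1}$ and $f_i(n)=\chi_n^{k_i-1}x_n^{-k_i}$. Define
\[
S^\pm(m,n)\coloneqq\sum_{i=1}^d\frac{f_i(m)\pm f_i(n)}{x_n\pm x_m}\,K_i(m,n)\,.
\]
We use $S^-$ only for $m<n$, and in part (ii) only for $m\equiv n\pmod2$. Now $x_n-x_m=2\ell$ when $n-m=\ell$, and $x_n+x_m=2\ell$ when $m+n=\ell+1$. So Lemma \ref{lem:tel} gives
\begin{equation}\label{eqn:lines}
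\sum_{n-m=\ell}S^-(m,n)=\sum_{m+n=\ell+1}S^+(m,n)\,.
\end{equation}

Before summing over $\ell$ we need an estimate. For the pairs we use, the fraction in $S^\pm$ is $O(m^{-k_i}n^{-1})$. Also $|K_i(m,n)|\leq\prod_{j\neq i}\bigl(m^{1-k_j}(1+\log\frac nm)\bigr)$. Since $k\geq d+1$, we obtain
\[
S^\pm(m,n)=O\bigl(m^{-2}n^{-1}(1+\log\tfrac nm)^{d-1}\bigr)=O(m^{-5/2}n^{-1/2})\,.
\]
The regions $\{m+n\leq M+1\}\subset\{n\leq M\}\subset\{n-m\leq M\}$ differ, for each $m$, in fewer than $2m$ values of $n$, all larger than $M/2$. Passing from one region to another therefore changes a sum of $S^\pm$ by $O(M^{-1/2}\sum_mm^{-3/2})=o(1)$. \smallskip

\emph{Part} (i). Summing \eqref{eqn:lines} over $\ell\leq M$ gives
\[
\sum_{m<n\leq M}S^-(m,n)-\sum_{m\leq n\leq M}S^+(m,n)=o(1)\,.
\]
As $k_i$ is odd, we have (with $a,b\geq1$)
\[
\frac{x_m^{-k_i}-x_n^{-k_i}}{x_n-x_m}=\sum_{a+b=k_i+1}x_m^{-a}x_n^{-b}\,,\qquad
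\frac{x_m^{-k_i}+x_n^{-k_i}}{x_n+x_m}=\sum_{a+b=k_i+1}(-1)^{a-1}x_m^{-a}x_n^{-b}\,.
\]
The first expansion extends $S^-$ to the diagonal, with $S^-(n,n)=2^{-d}k\,x_n^{-k-1}$. Add these diagonal terms to both sides. The terms with $a$ odd cancel, leaving
\[
2\sum_{i=1}^d\,\sum_{\substack{a+b=k_i+1\\a,b\text{ even}}}\,\sum_{m\leq n\leq M}x_m^{-a}K_i(m,n)\,x_n^{-b}=\frac k{2^d}\sum_{n\leq M}x_n^{-k-1}+o(1)\,.
\]
The innermost sum tends to $t^\half(a,k_{i+1},\ldots,k_{i+d-1},b)$, which proves (i). \smallskip

\emph{Part} (ii). Put $y_n=\chi_nx_n$, so that $y_n^{-k_i}=\chi_nf_i(n)$. The left hand side of (ii) is the limit of the sum over $m\leq n\leq M$ of
\[
\sum_{i=1}^d\,\sum_{a+b=k_i+1}y_m^{-a}K_i(m,n)\,y_n^{-b}\,.
\]
For $m<n$ we have $\sum_{a+b=k_i+1}y_m^{-a}y_n^{-b}=(y_m^{-k_i}-y_n^{-k_i})/(y_n-y_m)$. The displayed expression is therefore $S^-(m,n)$ if $n-m$ is even, and $-S^+(m,n)$ if $m+n-1$ is even. Summing \eqref{eqn:lines} over even $\ell\leq M$ shows that these terms contribute $o(1)$ in total. The term $m=n$ is $2^{-d}k\,\chi_n^{k-d}x_n^{-k-1}$, and (ii) follows.
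\end{proof}

\section{Results on zeta stars involving \texorpdfstring{$\{1,3\}^n$}{\{1,3\}\textasciicircum{}n}}\label{sec:star}

\begin{theorem}\label{thm:star}
Let $\mathbf p,\mathbf q$ be any indices, possibly empty, and let $2n>3(\wt\mathbf p+\wt\mathbf q)$. Then $\zeta^{\star,\mm}(\mathbf p,\{1,3\}^n,\mathbf q)$ is a polynomial in motivic Riemann zeta values if and only if, for some $m$, the whole index is one of
\begin{gather*}
(\{1,3\}^m)\,,\quad(2,\{1,3\}^m)\,,\quad(1,\{1,3\}^m)\,,\quad(3,\{1,3\}^m)\,,\\
(\{1,3\}^m,1)\,,\quad(2,\{1,3\}^m,1)\,,\quad(1,\{1,3\}^m,1)\,,\quad(3,\{1,3\}^m,1)\,,\\
(1,2,\{1,3\}^m)\,,\quad(2,3,\{1,3\}^m)\,,\quad(\{1,3\}^m,1,2)\,,\quad(2,\{1,3\}^m,1,2)\,,\\
(1,2,\{1,3\}^m,1,2)\,.
\end{gather*}
\end{theorem}

For real numbers, the evaluations of these families are in \cite[Remark 4.9]{AC}. We lift them to $\HH$ and prove the converse. Some lower bound on $n$ is needed, since every index occurs with $n=0$; we have not tried to optimise ours.

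\begin{remark}[Stuffle regularisation]
In \cite{AC}, divergent values are stuffle regularised polynomials in a parameter $T$. By the comparison theorem of \cite{IKZ}, which holds in $\HH$, such a polynomial lies in $\PP[T]$ exactly when the shuffle regularised one does. Up to factorials, the coefficients of the latter are the values obtained by deleting trailing $1$'s from the index. Our list is closed under this deletion, so the theorem holds in that convention too.
\end{remark}

For words $u,v$ in $\xa,\xb$ and $n\geq1$, put
\[
\br uv_n\coloneqq Z[u\,(\xa\xb)^{n-1}\xa\,v]\,,\qquad E_n\coloneqq\br\emp\emp_n\,.
\]
We call the middle string the \emph{run}, and $|u|+|v|$ the \emph{level}. The weight is $2n+|u|+|v|$. Each $E_n$ has positive period, so $E_n\neq0$. As with the level filtration of \cite{Br}, we isolate the part of $D_r$ that lowers the level by exactly one.

Let $\alpha_k,\beta_k,\gamma_k\in\LL_{2k+1}$ be the classes of $\br\xb\emp_k$, $\br\xa\emp_k$, $\br\emp\xa_k$. By Lemma \ref{lem:coaction}(i), $\gamma_k=(-1)^{k+1}\beta_k$, and $\br\emp\xb_k$ has class $(-1)^k\alpha_k$. Write $\alpha_k^\od=\delta_{k\text{ odd}}\,\alpha_k$ and $\alpha_k^\ev=\delta_{k\text{ even}}\,\alpha_k$, and likewise for $\beta$. Define an operator $d_k$ on words by $d_k\emp=0$ and
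\begin{equation}\label{eqn:dk}
\begin{aligned}
d_k\xa&=\alpha_k^\od\,\emp\,,& d_k(w\xa\xa)&=(\alpha_k^\od+\beta_k^\od)\,w\xa\,,& d_k(w\xb\xa)&=\alpha_k^\od\,w\xb+\beta_k^\ev\,w\xa\,,\\
d_k\xb&=-\alpha_k^\ev\,\emp\,,\quad& d_k(w\xa\xb)&=0\,,& d_k(w\xb\xb)&=-\alpha_k^\ev\,w\xb+\alpha_k^\od\,w\xa\,.
\end{aligned}
\end{equation}
Let $d_k^L$ agree with $d_k$, except that $d_k^L\xa=(\alpha_k^\od+\beta_k)\emp$ and $d_k^L\xb=\alpha_k^\od\,\emp$. Let $d_k^R=-\rev\circ\,d_k\circ\rev$, where $\rev$ reverses words. We extend $\br uv_n$ linearly, placing coefficients in the left tensor factor.

\begin{lemma}\label{lem:level}
For $1\leq k<n$,
\[
D_{2k+1}\br uv_n=\br{d_k^Lu}{v}_{n-k}+\br{u}{d_k^Rv}_{n-k}+R\,,
\]
where $R$ is a combination of terms $\br{u'}{v'}_{n'}$ of level at most $|u|+|v|-3$, with $n'\geq n-k$. If $|u|,|v|\leq2$, then $R=0$.
\end{lemma}

\begin{proof}
Apply \eqref{eqn:coaction}. The run has at least $2k+1$ letters, so no window meets both $u$ and $v$. The windows inside the run cancel, and those inside $u$ shorten $u$ by $2k+1\geq3$.

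Suppose a window meets the run and contains the last $s\geq1$ letters of $u$. Let $u_0$ be the rest of $u$. If $s$ is odd, the new letter $\xa$ joins the run and the prefix becomes $u_0$. If $s$ is even, the prefix becomes $u_0\xa$. So $u$ is shortened by at least $3$, except in two cases.
\begin{itemize}
\item For $s=1$ the string is $y(\xa\xb)^k\xa$, with coefficient $(-1)^{k+1}\alpha_k$. It is a window when $y=\xa$ and $k$ is odd, or $y=\xb$ and $k$ is even.
\item For $s=2$ the string is $xy(\xa\xb)^k$, with coefficient $\beta_k$ if $y=\xa$, and $\alpha_k$ if $y=\xb$. It is a window when $x=y$ and $k$ is odd, or $x\neq y$ and $k$ is even.
\end{itemize}
These terms add up to $d_ku$. By Lemma \ref{lem:coaction}(i), the windows meeting $v$ behave in the same way and give $d_k^Rv$.

It remains to consider the first term of \eqref{eqn:coaction}. If $2k+1\leq|u|$, it shortens $u$ by $2k+1$. Otherwise it occurs exactly when $|u|$ is odd, and it removes all of $u$. So it belongs to $R$ unless $u=\xa$ or $u=\xb$, where its coefficient is $\beta_k$ or $\alpha_k$. This changes $d_k$ into $d_k^L$. The bound on $n'$ follows by comparing weights.
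\end{proof}

\begin{lemma}\label{lem:positive}
The classes $\alpha_k,\beta_k$ lie in $\Q\,\zeta^\lie(2k+1)$, which we identify with $\Q$. We have $\br uv_n\in\PP$ whenever
\begin{equation}\label{eqn:list}
|u|+|v|\leq1\,,\qquad\text{or}\qquad u=v=\xb\,,\qquad\text{or}\qquad u=v=\xa\text{ and $n$ is even.}
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{lem:level} and the kernel theorem give $E_n\in\Q\,\zeta^\mm(2n)$. Let $\br uv_n$ have level $1$, and assume the first claim for $k<n$. Then $D_{2k+1}\br uv_n=c_k\,\zeta^\lie(2k+1)\otimes E_{n-k}$ with $c_k\in\Q$, so
\[
\br uv_n-\sum_{k<n}c_k\,\zeta^\mm(2k+1)E_{n-k}\in\Q\,\zeta^\mm(2n+1)\,.
\]
By induction, this proves the first claim and the case of level $1$. The remaining rational constant is the class of $\br uv_n$ in $\LL$.

To make this explicit, put $E=1+\sum_{n\geq1}E_nx^n$. Let $A,B,C$ be the series $\sum_{k\geq1}c_k\zeta^\mm(2k+1)x^k$ with $c_k=\alpha_k^\od$, $\alpha_k^\ev$, $\alpha_k^\od+\beta_k$ respectively. Then
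\begin{equation}\label{eqn:levelone}
\begin{aligned}
\br\xb\emp_n&=[x^n]\,(AE+B)\,,\qquad&\br\emp\xb_n&=[x^n]\,(BE-A)\,,\\
\br\xa\emp_n&=[x^n]\,(CE-A)\,,&\br\emp\xa_n&=[x^n]\,(-AE-C(-x))\,.
\end{aligned}
\end{equation}
By Lemma \ref{lem:level}, \eqref{eqn:levelone} and the Leibniz rule, $D_{2k+1}$ with $k<n$ kills
\[
\br\xb\xb_n-[x^n]\bigl(ABE+\tfrac12B^2-\tfrac12A^2\bigr)\,,
\]
and, for even $n$, it kills
\[
\br\xa\xa_n-[x^n]\bigl(\tfrac12A^2-ACE-\tfrac12C(x)C(-x)\bigr)\,.
\]
So does $D_{2n+1}$, because $\HH_1=0$. Both differences therefore lie in $\Q\,\zeta^\mm(2n+2)$.
\end{proof}

\begin{lemma}\label{lem:constants}
We have $\alpha_{2m}=2(-4)^{-m}$, $\alpha_{2m+1}=(-4)^{-m}$, and $\alpha_k+\gamma_k=4-\delta_{k\text{ odd}}\,4^{1-k}$. In particular,
\[
(\alpha_1,\alpha_2,\alpha_3)=(1,-\tfrac12,-\tfrac14)\,,\qquad(\beta_1,\beta_2,\beta_3)=(2,-\tfrac92,\tfrac{67}{16})\,,
\]
and for $k\geq2$ we have $|\alpha_k|\leq\frac12$ and $\gamma_k>3$.
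\end{lemma}

\begin{proof}
By \eqref{eqn:levelone}, $\br\xb\emp_k+\br\emp\xa_k=(\alpha_k+\gamma_k)\zeta^\mm(2k+1)$. The constant is fixed by the real identities \cite[Equation (4.7) and Remark 4.5]{AC}
\begin{align*}
\zeta^\star(1,\{1,3\}^{m+1})+\zeta^\star(2,\{1,3\}^m,1,2)&=4\zeta(4m+5)\,,\\
\zeta^\star(3,\{1,3\}^m)+\zeta^\star(\{1,3\}^m,1,2)&=(4-16^{-m})\zeta(4m+3)\,.
\end{align*}

For $\alpha_k$ we use a shuffle argument in the style of Bowman and Bradley \cite{BB}. By \eqref{eqn:coaction} and the kernel theorem, $Z[\xa^{2k}]\in\Q\,\zeta^\mm(2k+1)$. Its period is $\zeta^\star(1,\{2\}^k)=2\zeta(2k+1)$, a case of the cyclic sum formula \cite{OW}. Hence $L((10)^k1)=-2$ by \eqref{eqn:zL}.

Consider the series of binary words $F=\sum_{i\geq0}x^i(10)^i$ and $G=F1$, and let a prime denote $x\mapsto-x$. Put $P=F\sha F'$ and $Q=G\sha G'$. Separating the last letter gives
\[
G\sha F'=P1-xQ0\,,\qquad F\sha G'=P1+xQ0\,,\qquad Q=2P11\,,\qquad P=\emp-2x^2Q00\,.
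\]
Thus $P=\sum_m(-4x^2)^m(1100)^m$ and $G\sha F'=P1-2xP110$. As $L$ vanishes on shuffle products, we get
\[
(-4)^mL((1100)^m1)=-2\quad(m\geq1)\,,\qquad(-4)^mL((1100)^m110)=1\quad(m\geq0)\,.
\]
These words have codes $(\xb\xa)^{2m}$ and $(\xb\xa)^{2m+1}$, so \eqref{eqn:zL} gives $\alpha_k$.
\end{proof}

Call $(u,v)$ \emph{reduced} if $u$ does not end in $\xa\xb$ and $v$ does not begin with $\xb\xa$. The next lemma leaves only finitely many reduced pairs to consider.

\begin{lemma}\label{lem:finite}
Suppose $(u,v)$ is reduced, $n>3(|u|+|v|)$ and $\br uv_n\in\PP$. Then $|u|\leq1$, and either $|v|\leq1$ or $v=\xb\xb$.
\end{lemma}

\begin{proof}
We use only $\partial_3,\partial_5,\partial_7$, and record them by non-commuting letters $\theta_1,\theta_2,\theta_3$. For a word $w$ of length $s$, put
\[
\tau(w)\coloneqq\sum_{k_1,\ldots,k_s\in\{1,2,3\}}(d_{k_s}\cdots d_{k_1}w)\,\theta_{k_1}\cdots\theta_{k_s}\,,
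\]
where multiples of $\emp$ are read as rational numbers. Define $\tau^L$ in the same way from $d^L$.

Let $\ell=|u|+|v|$, and apply $\partial_{2k_1+1},\ldots,\partial_{2k_\ell+1}$ in turn to $\br uv_n$. Since $n>3\ell$, Lemma \ref{lem:level} applies at every step. Each step lowers the level and kills level $0$, so the terms $R$ do not survive. The result is $E_{n-k_1-\cdots-k_\ell}\neq0$ times the coefficient of $\theta_{k_1}\cdots\theta_{k_\ell}$ in
\begin{equation}\label{eqn:tensor}
(-1)^{|v|}\,\tau^L(u)\sha\tau(\rev v)\,.
\end{equation}
By \eqref{eqn:commute}, this is a symmetric tensor.

The elements $\lambda=3\theta_1+\frac{63}{16}\theta_3$, $\mu=\theta_1-\frac14\theta_3$ and $\nu=\frac12\theta_2$ are linearly independent. By \eqref{eqn:dk} and Lemma \ref{lem:constants}, both $\tau$ and $\tau^L$ satisfy
\begin{equation}\label{eqn:rec}
\tau(w\xa\xa)=\lambda\,\tau(w\xa)\,,\quad\tau(w\xb\xa)=\mu\,\tau(w\xb)-9\nu\,\tau(w\xa)\,,\quad\tau(w\xb\xb)=\nu\,\tau(w\xb)+\mu\,\tau(w\xa)\,,
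\end{equation}
where the products are concatenations. The first values are
\[
\begin{array}{c|ccccc}
&\xa&\xb&\xa\xa&\xb\xa&\xb\xb\\\hline
\tau^L&\lambda-9\nu&\mu&\lambda(\lambda-9\nu)&\mu\mu-9\nu(\lambda-9\nu)&\nu\mu+\mu(\lambda-9\nu)\\
\tau&\mu&\nu&\lambda\mu&\mu\nu-9\nu\mu&\nu\nu+\mu\mu
\end{array}
\]
All are non-zero, and the only symmetric one of length two is $\tau(\xb\xb)$.

For $xy\neq\xa\xb$, \eqref{eqn:rec} shows that a non-zero multiple of $\tau(w\xa)$ is obtained from $\tau(wxy)$ by applying a linear form to the first tensor factor. This operation preserves symmetry, and the same holds for $\tau^L$. By induction, $\tau$ and $\tau^L$ are non-zero on every word not ending in $\xa\xb$, and are not symmetric on such words of length at least $3$. In particular, both factors in \eqref{eqn:tensor} are non-zero.

By Radford's theorem \cite{Ra}, the shuffle algebra over $\Q$ is the polynomial ring on the Lyndon words. The symmetric tensors form the subring generated by the Lyndon words of length one. In a polynomial ring, a non-zero product involves every variable that either factor involves. So both factors in \eqref{eqn:tensor} are symmetric, and the lemma follows.
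\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:star}]
The binary word of $\{1,3\}^n$ is $(1001)^n$, with code $(\xa\xb)^{2n-1}\xa$. Our value is therefore $\br uv_{2n}$ with $|u|=\wt\mathbf p$ and $|v|=\wt\mathbf q$. Extending the run as far as possible, we rewrite it as $\br uv_{n'}$ with $(u,v)$ reduced and $n'>3(|u|+|v|)$.

Read two at a time, the first twelve families of the theorem are
\[
\br\emp\emp\,,\quad\br\xb\emp\,,\quad\br\emp\xb\,,\quad\br\xb\xb\,,\quad\br\xa\emp\,,\quad\br\emp\xa\,,
\]
with both parities of $n'$. The last is $\br\xa\xa$ with $n'$ even. These are exactly the cases \eqref{eqn:list}, so they lie in $\PP$.

For the converse, Lemma \ref{lem:finite} leaves the pairs $(\xb,\xa)$, $(\xa,\xb)$, $(\emp,\xb\xb)$, $(\xb,\xb\xb)$, $(\xa,\xb\xb)$, and $(\xa,\xa)$ with $n'$ odd. For $j\geq2$, put
\[
\Omega_j=\partial_{2j+1}\partial_3-\partial_3\partial_{2j+1}\,,\qquad\omega_j=\gamma_j-\alpha_j-\alpha_j^\od\,.
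\]
Then $\Omega_j$ kills $\PP$, and $\omega_j>0$ by Lemma \ref{lem:constants}. Lemma \ref{lem:level}, with $R=0$, gives
\[
\begin{array}{c|ccc}
&\partial_{2j+1}\partial_3&\partial_3\partial_{2j+1}&\Omega_j\\\hline
\br\xb\xa_{j+1}&\gamma_j-\alpha_j&\alpha_j^\od&\omega_j\\
\br\xa\xb_{j+1}&3(-1)^j\alpha_j&2\alpha_j^\ev-\alpha_j^\od-\beta_j&(-1)^{j+1}\omega_j\\
\br\emp{\xb\xb}_{j+1}&-\gamma_j&-\alpha_j^\ev-2\alpha_j^\od&-\omega_j\\
\br\xa\xa_{j+1}&3\gamma_j-\beta_j&2\beta_j&6\gamma_j\,\delta_{j\text{ even}}
\end{array}
\]
This excludes the four cases of level $2$. Finally,
\[
\partial_3\br\xb{\xb\xb}_{j+2}=\br\emp{\xb\xb}_{j+1}-\br\xb\xa_{j+1}\,,\qquad
\partial_3\br\xa{\xb\xb}_{j+2}=3\br\emp{\xb\xb}_{j+1}-\br\xa\xa_{j+1}\,.
\]
By the table, $\Omega_j$ is negative on both right hand sides. Since $\partial_3$ preserves $\PP$, this excludes the two cases of level $3$.
\end{proof}

\section{Results on \texorpdfstring{$\zeta^\half(\{\overline2\}^p,3,\{\overline2\}^q)$}{zeta-half values with two runs}}\label{sec:232}

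Zagier \cite{Za} evaluated $\zeta(\{2\}^p,3,\{2\}^q)$ for all $p,q$, so it is natural to ask whether the evaluations of $\zeta^\half(\{\overline2\}^n,3)$ and $\zeta^\half(3,\{\overline2\}^n)$ extend in the same way. Zhao's theorem \cite{Zh}, in the block form of \cite{Ch} and \cite[\S1]{CHS}, says that $Z[\xa^{\ell_1-1}\xb\cdots\xb\,\xa^{\ell_s-1}]$ has period $\pm2^s\zeta^\half(\tilde\ell_1,\ldots,\tilde\ell_s)$ when $\ell_s\geq2$. Hence
\[
P(p,q)\coloneqq Z[(\xa\xb)^p\,\xa\xa\,(\xb\xa)^q]
\]
is a motivic lift of $\pm2^{p+q+1}\zeta^\half(\{\overline2\}^p,3,\{\overline2\}^q)$. Theorem \ref{thm:star} applies only when one of $p,q$ is much larger than the other, but we can treat the whole range directly.

\begin{theorem}\label{thm:232}
The value $P(p,q)$ is a polynomial in motivic Riemann zeta values if and only if $pq=0$ or $p+q\leq3$.
\end{theorem}

\begin{proof}
The case $pq=0$ is in Lemma \ref{lem:positive}. If $p+q\leq3$, the weight is $3$, $5$, $7$ or $9$. In these weights $\HH$ and $\PP$ both have dimension $1$, $2$, $3$ or $5$ \cite{Br}, so they agree.

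Put $Q(p,q)=Z[(\xa\xb)^p\,\xa\xa\xa\,(\xb\xa)^q]$, and let $P$ and $Q$ be zero when an argument is negative. We apply \eqref{eqn:coaction}. By Lemma \ref{lem:coaction}(ii), only the windows containing $\xa\xa$ matter, and their coefficients are
\[
c(\xa\xa\xb\xa)=-c(\xa\xb\xa\xa)=1\,,\quad c(\xa\xa\xa\xb)=-c(\xb\xa\xa\xa)=2\,,\quad c(\xb\xa\xb\xa\xa\xb)=-c(\xb\xa\xa\xb\xa\xb)=\tfrac92\,.
\]
For $p,q\geq1$ we find
\begin{gather}
\partial_3P(p,q)=0\,,\qquad\partial_3P(p,0)=-E_p\,,\qquad\partial_3P(0,q)=3E_q\,,\label{eqn:d3P}\\
\partial_5P(p,q)=\tfrac92\bigl(Q(p-2,q-1)-Q(p-1,q-2)+\delta_{p=1}E_q\bigr)\,,\notag
\end{gather}
while $\partial_3Q(p,q)=3P(p,q-1)-3P(p-1,q)$ for all $p,q$.

Now let $p,q\geq1$ and $m=p+q-4\geq0$. Write $P_j=P(m-j,j)$ and $i=q-2$, so that $-1\leq i\leq m+1$. Then
\[
(\partial_3\partial_5-\partial_5\partial_3)P(p,q)=\tfrac{27}2\,(2P_i-P_{i-1}-P_{i+1})\,.
\]
By \eqref{eqn:commute}, it suffices to show that the bracket is non-zero. If $m=0$ or $i\in\{-1,m+1\}$, it is a non-zero multiple of a single convergent MZSV. If $m\geq1$ and $i\in\{0,m\}$, its image under $\partial_3$ is non-zero by \eqref{eqn:d3P}.

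For $0<i<m$ we compare periods, using the ordering of MZSV's found in \cite{HMO,Li}. By induction on $s$, we have $\sum_{n_1\leq\cdots\leq n_s\leq n}(n_1\cdots n_s)^{-1}\leq n$. So for convergent indices with $k<k'$ and $\mathbf h$ non-empty,
\[
\zeta^\star(\mathbf h',k',\mathbf l)\leq\zeta^\star(k,\mathbf l)<\zeta^\star(\mathbf h,k,\mathbf l)\,.
\]
Thus, of two convergent MZSV's of equal weight, the larger is the one whose binary word has a $1$ at the first difference from the right. The binary words of $P_j$ and $P_{j+1}$ first differ at position $2j+3$ from the right. There $P_j$ has a $1$ if $j$ is even, and a $0$ if $j$ is odd. Hence the periods of $P_i-P_{i-1}$ and $P_i-P_{i+1}$ are non-zero and have the same sign, which completes the proof.
\end{proof}

\end{document}
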